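# The Prym–Brill–Noether theorem for general $k$-gonal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dimension of the Prym–Brill–Noether variety $V^r$ of a general étale double cover of a $k$-gonal complex curve, for every genus, every $r$, and every $k\ge3$. This proves a conjecture of Jensen. We also compute the rank of the Prym–Petri map at every line bundle and, when $\dim V^r>0$, the irreducible components of $V^r$ and their classes. The proof degenerates to a double cover whose dilation cycle, in the sense of Jensen and Len, is the whole dual graph.

## 1. Introduction

We work over $\mathbb C$ and fix $g\ge2$ and $k\ge3$. A *tower* is a sequence of smooth connected projective curves
$$\widetilde C\xrightarrow{f}C\xrightarrow{\pi}\mathbb P^1,$$
where $f$ is étale of degree 2, $C$ has genus $g$, and $\deg\pi=k$. Towers form an irreducible family [BF]. We allow arbitrary branching, since every tower is a limit of simply branched ones. Write $\iota$ for the involution of $\widetilde C$, and put $\varphi=\pi f$ and $H=\varphi^*\mathcal O(1)$.

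The variety $P=\{L:\operatorname{Nm}L\cong\omega_C\}$ has two components, distinguished by the parity of $h^0(L)$ [M1]. Each is a translate of the Prym variety, which has dimension $g-1$ and a principal polarization $\xi$. For $r\ge1$, the *Prym–Brill–Noether variety* is
$$V^r=\{L\in P:\ h^0(L)\ge r+1,\ \ h^0(L)\equiv r+1 \bmod 2\},$$
with the scheme structure of [DP].

### Previous results

For a general double cover, $V^r$ has codimension $\binom{r+1}2$, by Welters [W] and Bertram [Ber]. De Concini and Pragacz [DP] computed its class, and Debarre [D] proved that it is irreducible when its dimension is positive.

For a general tower, the best known results are the following, where $\ell=\lceil k/2\rceil$.

* Len–Ulirsch [LU] and Creech–Len–Ritter–Wu [CLRW] proved that $\operatorname{codim}V^r\ge\binom{\ell+1}2+\ell(r-\ell)$ for $r>\ell$.
* Jensen [J, Theorem 1.3] proved that the codimension is $\binom{r+1}2$ for $r\le k-1$, and at least $(k-1)(r+1)/2$ for $k+1\le r+1<\ell(\ell+1)$.

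These bounds grow like $kr/2$. Jensen conjectured [J, Conjecture 1.4] that the true codimension is
$$c=c(r,k)=\sum_{j=1}^r\min(j,k-1)=\begin{cases}\binom{r+1}2,&r\le k-1,\\[2pt](k-1)(r+1)-\binom k2,&r\ge k-1.\end{cases}$$

His evidence came from splitting types, following H. Larson's theory for Jacobians [La]. For $L\in P$ we have
$$\varphi_*(L\otimes H)\cong E_a:=\bigoplus_{i=1}^k\mathcal O(a_i)\oplus\mathcal O(-a_i),\qquad a_1\ge\dots\ge a_k\ge0,$$
and $h^0(L)=\sum a_i$. Let $U^a\subset P$ be the locus of type $a$. We call $a$ *balanced* if $a_1-a_k\le1$.

### New results

All three theorems concern a general tower.

**Theorem A.** *If $c>g-1$, then $V^r$ is empty. Otherwise it is nonempty and of pure dimension $g-1-c$. Moreover, for every $a$,*
$$\dim U^a\le g-1-\sum_{i<j}\max(0,a_i+a_j-1),$$
*with equality when $a$ is balanced. Here negative dimension means empty.*

**Theorem B.** *Let $L\in P$, and put $d=h^0(L)$ and $l=h^0(L)-h^0(L\otimes H^{-1})$. The Prym–Petri map*
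$$\beta_L:\wedge^2H^0(L)\to H^0(\omega_{\widetilde C})^-,\qquad s\wedge s'\mapsto s\,\iota^*s'-s'\,\iota^*s,$$
*has rank $(l-1)d-\binom l2$. If $d=r+1$, then $V^r$ is smooth at $L$ if and only if $l=\min(k,r+1)$.*

Let $e(r,k)$ be the number of fillings of the diagram
$$\{(x,y):1\le x\le y\le r,\ \ y-x\le k-2\}$$
by $1,\dots,c$ that increase along rows and columns.

**Theorem C.** *Suppose $c<g-1$. Then $V^r$ is generically reduced. If $r\le k-2$, it is irreducible. If $r\ge k-1$, it has exactly two irreducible components, each of class*
$$2^{\,c-2r+k-2}\,e(r,k)\,\frac{\xi^c}{c!}.$$

Theorem A proves Jensen's Conjecture 1.4 in characteristic zero. It also proves the balanced case of his finer conjecture on $\dim U^a$ [J, Conjecture 1.5]. We do not settle that conjecture for unbalanced $a$.

For $k=3$, Theorem C gives two components of minimal class. This agrees with Recillas's theorem that these Pryms are Jacobians.

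### Method

Jensen and Len [JL] attach to a degenerating étale double cover its *dilation cycle*, the cycle of edges over which the tropical cover has local degree 2. They also recover the parity of theta characteristics, which specialization forgets, from the action of the 2-torsion kernel of specialization.

The papers [LU, CLRW, J] all use covers with empty dilation cycle. We take the dilation cycle to be the whole dual graph. The limiting Prym is then a product of elliptic curves, on which we can prove a Petri theorem directly. The relevant kernel is $\{\pm1\}$. In analogy with the half-and-half theorem of [JL], exactly one of the two lifts of each combinatorial configuration contributes to $V^r$ (§6.3).

Our base curve is an algebraic counterpart of Jensen's loop of loops. The use of total ramification and periodic permutations follows [La, LLV] and Pflueger's transmission permutations.

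## 2. A Petri theorem for orthogonal bundles

Write $B$ for the base $\mathbb P^1$. Replace $L$ by $M=L\otimes H$, so that $\operatorname{Nm}M\cong\omega_\pi$ and $M\otimes\iota^*M\cong\omega_\varphi$. By duality,
$$\langle s,s'\rangle=\operatorname{Tr}_\varphi(s\,\iota^*s')$$
is a nondegenerate symmetric form on $E=\varphi_*M$, well defined up to a scalar [M1, J]. By Grothendieck's classification [Gr], $E$ is some $E_a$ with its hyperbolic form. We identify $\wedge^2E$ with $\mathfrak{so}(E)$ by $(s\wedge s')(x)=\langle s',x\rangle s-\langle s,x\rangle s'$.

Anti-invariant functions $u$ act on $E$ by skew endomorphisms. This action induces the Kodaira–Spencer map
$$\kappa:T_MP=H^1(\mathcal O_{\widetilde C})^-\to H^1(\wedge^2E).$$
The formula $\beta(s\wedge s')=s\,\iota^*s'-s'\,\iota^*s$ defines an $\mathcal O_B$-linear map of sheaves, and hence a map
$$\beta:H^0(\wedge^2E\otimes\omega_B)\to H^0(\omega_{\widetilde C})^-.$$
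Since $2\langle us,s'\rangle=\operatorname{Tr}_\varphi(u\,\beta(s\wedge s'))$, this is the Serre dual of $\kappa$, up to a nonzero constant.

**Theorem 2.1.** *For a general tower and every $M$, the kernel of $\beta$ contains no $\phi\ne0$ with $\phi^2=0$. In particular, $\beta$ is injective on $H^0(\wedge^2W\otimes\omega_B)$ for every isotropic subbundle $W\subset E$.*

We prove this in §§3–4.

## 3. The dilated degeneration

Put $m=k-1$ and $n=g-1$. Choose an elliptic curve $A$ with points $\bar p,\bar q$ whose difference has order exactly $m$. Let $t$ be a function with divisor $m\bar p-m\bar q$.

There are four double covers of $A$ branched exactly at $\bar p,\bar q$. Choose one, $X\to A$, with $\mathbb C(X)\ne\mathbb C(A)(\sqrt t)$. Let $\iota$ be its involution and $p,q$ its ramification points. Then $X$ has genus 2, $K_X\sim p+q$, and $\operatorname{div}_X t=2m(p-q)$. Taking norms shows that the order of $p-q$ is a multiple of $m$. It is not $m$, because $t$ is not a square on $X$. Thus
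$$p-q\text{ has order exactly }2m.\tag{1}$$

Take a chain of lines $B_0,\dots,B_{n+1}$, each with a coordinate $t$. The two *caps* $B_0$ and $B_{n+1}$ are attached at $t=\infty$. Each *middle component* meets its left neighbour at $\infty$ and its right neighbour at $0$. Cover these lines as follows.

* Over a middle component put $X\sqcup\mathbb P^1_z$, with $t=z^2$ on the second part.
* Over a cap put $\mathbb P^1_z$, with $t=z^{2m}+z^{-2}$.

Let $\iota(z)=-z$ on the rational curves. Each branch of each node has two preimages, with ramification indices $2m$ and $2$. Glue the preimages of equal index.

The resulting curve $\widetilde C_0$ is a cycle of $2n+2$ curves, and $C_0=\widetilde C_0/\iota$ has genus $n+1=g$. The fixed points of $\iota$ are exactly the nodes, and the branches are not exchanged. So every edge of the dual graph is dilated.

This is an admissible cover. By [ACV], it underlies a twisted cover that can be smoothed, together with $\iota$, over a smooth pointed curve $(\Delta,0)$ with parameter $\tau$. Explicitly, put $Q=\{xy=\tau\}$, and let $\mu_{2m}$ act with weights $(1,-1)$. Near each node, the family of covers is the étale map
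$$Q\sqcup[Q/\mu_m]\longrightarrow[Q/\mu_{2m}].$$
The fibres with $\tau\ne0$ are towers. On the central fibre, $B$ and $B_i$ now denote the orbifolds, with stabilizer $\mu_{2m}$ at each node.

On the orbifolds, $f$ is étale and $\omega_\pi=\mathcal O(R)$, where the ramification divisor $R$ avoids the nodes. Let $\mathcal P\to\Delta$ parametrize line bundles $M$ on the coarse curves $\widetilde C_\tau$ with $\operatorname{Nm}M\cong\mathcal O(R)$. On the central fibre, $M$ has degree $k$ over each cap and degree 0 on the other rational components. Its restriction $M_i$ to the $i$-th copy of $X$ lies in
$$P_X=\{M\in\operatorname{Pic}^2X:\operatorname{Nm}M\sim\bar p+\bar q\}.$$
This is an elliptic curve on which the theta class of $X$ has degree 2 [M2].

**Lemma 3.1.** *After shrinking $\Delta$, the family $\mathcal P\to\Delta$ is smooth and proper. The map $\mathcal P_0\to P_X^n$ is a trivial double cover, whose involution multiplies the gluing at one node by $-1$. The class $\xi$ specializes to the product principal polarization.*

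*Proof.* The norm map is smooth because its differential, the trace, is surjective. The multidegree is fixed, so $\mathcal P$ is separated.

On the gluing tori of the two cycles, the norm is the squaring map $\mathbb G_m\to\mathbb G_m$. Hence $\mathcal P_0\to P_X^n$ is a $\{\pm1\}$-torsor. Beauville [Bea, §3] shows that $\ker\operatorname{Nm}$ has two components for any involution whose fixed points are exactly the nodes, with branches not exchanged. So the torsor is trivial.

The compact fibre $\mathcal P_0$ has a neighbourhood that is proper over a disc. Its fibres have two components, so they exhaust the fibres of $\mathcal P$. Finally, $2\xi$ is the restriction of the theta class, which has degree 2 on each factor. ∎

Pull $M$ back to the orbifold cover and put $E=\varphi_*M$. The form, the maps $\kappa$ and $\beta$, and the duality between them extend to this family.

At a node, the fibre of $E$ is the sum of the regular representations of $\mu_{2m}$ and $\mu_{2m}/\mu_m$. Its weight spaces $E^x$, for $x\in\mathbb Z/2m$, have dimension 2 for $x=0,m$ and dimension 1 otherwise. The form pairs $E^x$ with $E^{-x}$. Therefore
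$$\text{the invariants of }\mathfrak{so}(E)\text{ at a node form a Cartan subalgebra.}\tag{2}$$

## 4. Proof of the Petri theorem

Every vector bundle on a line with at most two orbifold points is a sum of line bundles; see [CF, Theorem 3.1]. We compute these splittings for $M\in\mathcal P_0$.

**Lemma 4.1.** *On a cap with orbifold point $b$, we have $E\cong\mathcal O\oplus\bigoplus_{x=-m}^m\mathcal O(xb)$. Consequently $H^0(\wedge^2E\otimes\omega_{B_i})=0$.*

*Proof.* We have $h^0(E(-xb))=h^0(\mathcal O_{\mathbb P^1}(k-x-\lceil x/m\rceil))$, which vanishes for $x=m+1$. By self-duality, every summand $\mathcal O(xb)$ has $|x|\le m$. The weights at $b$ and self-duality then determine the summands. Since $\deg b=1/2m$ and $\deg\omega_{B_i}=-1-1/2m$, every summand of $\wedge^2E\otimes\omega_{B_i}$ has negative degree. ∎

On a middle component $B_i=[\mathbb P^1/\mu_{2m}]$, put
$$N(x,y)=\mathcal O(y[0]-x[\infty]).$$
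This bundle has weight $x$ at the left end, weight $y$ at the right end, and degree $(y-x)/2m$. It is unchanged by adding $2m$ to both entries. Its $h^0$ is the number of multiples of $2m$ in $[x,y]$, and $\omega_{B_i}=N(1,-1)$. We have
$$E|_{B_i}=F\oplus F',\qquad F'=N(0,0)\oplus N(m,m),$$
an orthogonal sum in which $F$ is the pushforward of $M_i$ from $X$.

The weights of $F$ at either end run once through $\mathbb Z/2m$. So
$$F=\bigoplus_{x\bmod 2m}N(x,w(x))$$
for a bijection $w:\mathbb Z\to\mathbb Z$ with $w(x+2m)=w(x)+2m$. Self-duality gives $w(-x)=-w(x)$, so $w$ fixes $m\mathbb Z$ pointwise. The projection formula gives
$$h^0\big(X,M_i(xq-yp)\big)=\#\{u\le x:w(u)\ge y\}.\tag{3}$$

**Lemma 4.2.** *Either $w$ is the identity, or it consists of the following transpositions and their translates by $2m\mathbb Z$:*

* *type $1$: $-1\leftrightarrow1$;*
* *type $j$, for $2\le j\le m-1$: $j-1\leftrightarrow j$ and $-j\leftrightarrow1-j$;*
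* *type $m$: $m-1\leftrightarrow m+1$.*

*Types $1$ and $m$ each occur at one point of $P_X$. Every other type occurs at two points.*

We call these points of $P_X$ *special*, and the others *ordinary*.

*Proof.* Since $\deg M_i=2$, we have $|w(x)-x|\le2$. If $w(x)=x+2$, then $M_i\sim K_X+(x+1)(p-q)$, and taking norms gives $m\mid x+1$. So $M_i$ is $K_X$ or $K_X+m(p-q)$.

Let $M_i=K_X$. Then (3) gives $w(-1)=1$. If $w(x)>x$, then $(x+1)q-xp$ is equivalent to a point. That point is fixed by $\iota$, so it is $p$ or $q$. By (1), $x\equiv-1$ or $0\pmod{2m}$. As $w(0)=0$ and $w$ is odd, $w$ has type 1. Twisting by $N(m,m)$ shows that $K_X+m(p-q)$ has type $m$.

In all other cases $|w(x)-x|\le1$. Since $w$ fixes $m\mathbb Z$, it is a product of disjoint adjacent transpositions. It is determined by the set of $j\in[2,m-1]$ with $w(j-1)=j$. By (3), this condition means that
$$M_i\sim jp-(j-1)q+z\tag{4}$$
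for some $z\in X$.

The norm condition says that the image of $z$ in $A$ is equivalent to $j\bar q-(j-1)\bar p$. This point is neither $\bar p$ nor $\bar q$. So there are two choices of $z$, neither fixed by $\iota$. They give two bundles, which by (3) are not of type $1$ or $m$.

Suppose that (4) also holds for $(j',z')$, where $j'$ is any integer with $j'\not\equiv j\pmod{2m}$. Then $z-z'\sim(j'-j)(p-q)$ is nonzero and $\iota$-invariant. Hence $z+\iota z'$ and $\iota z+z'$ are distinct equivalent divisors, so they are canonical. This determines $z'$, and then $j'$ modulo $2m$. Since $j'=1-j$ is a solution by symmetry, it is the only one. ∎

For special $M_i$, we define isotropic rank 2 subbundles $\Pi\subset E|_{B_i}$, called *critical planes*.

* In type $j$ with $2\le j\le m-1$, take $\Pi=N(j-1,j)\oplus N(-j,1-j)$.
* In type 1, take the sum of $N(-1,1)$ and one of the two isotropic lines in $N(0,0)^{\oplus2}$.
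* In type $m$, take the sum of $N(m-1,m+1)$ and one of the two isotropic lines in $N(m,m)^{\oplus2}$.

The form on $N(0,0)^{\oplus2}$ is constant, and it is nondegenerate because the fibre at a node is $E^0$. The same holds for $N(m,m)^{\oplus2}$. The remaining pairings on $\Pi$ vanish for degree reasons. In every case $\wedge^2\Pi\otimes\omega_{B_i}\cong\mathcal O$.

**Lemma 4.3.** *Let $B_i$ be a middle component, and let $0\ne\phi\in H^0(\wedge^2E\otimes\omega_{B_i})$ satisfy $\phi^2=0$. Then $M_i$ is special, $\phi$ spans $H^0(\wedge^2\Pi\otimes\omega_{B_i})$ for a critical plane $\Pi$, and $\beta(\phi)\ne0$.*

*Proof.* Two summands $N(x,y)$ and $N(x',y')$ contribute sections exactly when a multiple of $2m$ lies strictly between $x+x'$ and $y+y'$. So there are no sections in the ordinary case. Note also that, for nonzero rational sections $s,s'$ of $M_i$, we have $\beta(s\wedge s')=0$ if and only if $s/s'$ is $\iota$-invariant.

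In type $j$ with $2\le j\le m-1$, only the two summands of $\Pi$ contribute. They are generated by rational sections $s,s'$ whose divisors away from $p,q$ are the points $z\ne z'$ of the preceding proof. The ratio $s/s'$ vanishes at $z$ but not at $\iota z$. Hence $\beta(\phi)\ne0$.

In type 1, we have $\phi=v\wedge y$, where $v$ generates $N(-1,1)\otimes\omega_{B_i}$ and $y$ is a constant section of $N(0,0)^{\oplus2}$. Then
$$\phi^2(x)=-\langle y,y\rangle\langle v,x\rangle v,$$
so $y$ is isotropic. The trivial summands of $F$ and $F'$ are orthogonal, so neither is isotropic. Thus $y$ has a nonzero component in $F$.

It follows that, on $X$, the form $\beta(\phi)$ is a nonzero multiple of $\beta(s\wedge s')$, where $s,s'$ is a basis of $H^0(K_X)$ and $\operatorname{div}s=p+q$. The ratio $s/s'$ has a simple zero at the fixed point $p$, so it is not invariant. Hence $\beta(\phi)\neq0$. Type $m$ follows by twisting with $N(m,m)$. ∎

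*Proof of Theorem 2.1.* We first prove the statement on the central fibre. Suppose $\phi^2=0$ and $\beta(\phi)=0$. The residue of $\phi$ at a node is invariant and nilpotent, so it vanishes by (2). Hence $\phi|_{B_i}\in H^0(\wedge^2E\otimes\omega_{B_i})$ for every $i$. Lemmas 4.1 and 4.3 give $\phi=0$.

In a family, the pairs $(M,[\phi])$ with $\phi\neq0$, $\phi^2=0$ and $\beta(\phi)=0$ form a space proper over the relative Prym. By Lemma 3.1, there are no such pairs for $\tau$ near 0. By the same properness, the towers with no such pairs form an open set $\mathcal H^\circ$. It is nonempty, hence dense. ∎

## 5. Proofs of Theorems A and B

For a type $a$, put $d=\sum a_i$ and $l=\#\{i:a_i>0\}$. This agrees with the notation of Theorem B.

**Upper bound.** Along a smooth open subset of the reduced locus $U^a$, the isomorphism class of $E$ is constant, so the tangent space lies in $\ker\kappa$. Apply Theorem 2.1 to $W=\bigoplus\mathcal O(a_i)$. If $U^a\neq\emptyset$, we get
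$$\operatorname{codim}U^a\ge\operatorname{rank}\beta\ge\sum_{i<j}\max(0,a_i+a_j-1)=(k-1)d-\binom k2+\binom{k-l}2.\tag{5}$$
Since $l\le\min(k,d)$, the right side is at least $c(d-1,k)$. Hence $\dim V^r\le g-1-c$, and $V^r$ is empty if $c>g-1$.

**Lower bound for each component.** If $x-y\ge2$, then $\mathcal O(x)\oplus\mathcal O(y)$ deforms to $\mathcal O(x-1)\oplus\mathcal O(y+1)$. Adding the dual family gives a deformation of orthogonal bundles. Taking $(x,y)=(a_i,a_j)$ lets us balance any type. Taking $(x,y)=(a_i,-a_j)$ lets us lower two positive entries by one each.

So every $E_a$ with $d\ge r+1$ and $d\equiv r+1\pmod 2$ is a specialization of the balanced bundle $E_{\rm bal}$ with $d=r+1$. The converse follows from semicontinuity and invariance of parity. Thus $V^r$ is, as a set, the preimage of the closure of $E_{\rm bal}$ in the smooth stack of orthogonal bundles on $\mathbb P^1$. This closure is irreducible of codimension $h^1(\wedge^2E_{\rm bal})=c$. Every component of $V^r$ therefore has codimension at most $c$.

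**Existence.** Let $a$ be balanced, and suppose that $u=\sum_{i<j}\max(0,a_i+a_j-1)$ is at most $g-1$. We use a second, simpler degeneration.

Let $\rho:R=\mathbb P^1\to\mathbb P^1$ be simply branched of degree $k$, and put $N=\mathcal O_R(d+k-1)$. The bundle $W=\rho_*N$ has degree $d$. It is balanced, because none of its twists has both $h^0$ and $h^1$ nonzero. So $W\oplus W^*=E_a$, and
$$H^1(\wedge^2E_a)=H^1(\wedge^2W^*)=H^0(\wedge^2W\otimes\omega_{\mathbb P^1})^*$$
has dimension $u$.

Let $D$ be the curve of pairs $(x,y)$ of distinct points in an unramified fibre of $\rho$. It is irreducible, since the monodromy group is $S_k$. Taking the $(x,y)$-entry of a section of $\wedge^2W\otimes\omega_{\mathbb P^1}$ defines a functional $\delta_{x,y}\in H^1(\wedge^2W^*)$, up to scale. These functionals span.

Choose $g$ general points $(x_i,y_i)\in D$, with functionals $\delta_i$. By irreducibility of $D$, any $u$ of the $\delta_i$ form a basis. Since $g>u$, there is a relation
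$$\sum\gamma_i\delta_i=0\qquad\text{with all }\gamma_i\ne0.\tag{6}$$

Let $C'=R/(x_i\sim y_i)$, a nodal curve of genus $g$ with a degree $k$ map $\pi$ to $\mathbb P^1$. It has a connected étale double cover obtained from two copies $R,R'$ by gluing $x_i\sim y_i'$ and $y_i\sim x_i'$.

For $\gamma\in(\mathbb C^*)^g$, define $M_\gamma$ by gluing $N$ on $R$ to $\omega_\rho\otimes N^{-1}(\sum x_i+y_i)$ on $R'$. In local trivializations, its sections are the pairs $(s,s')$ with
$$\operatorname{Res}_{y_i}s'=\gamma_is(x_i),\qquad\operatorname{Res}_{x_i}s'=-\gamma_is(y_i).$$
The product $ss'$ has opposite residues at $x_i$ and $y_i$, so $\operatorname{Nm}M_\gamma\cong\omega_\pi$. Projection to $s$ gives an extension
$$0\to W^*\to\varphi_*M_\gamma\to W\to0.$$
Its class is the sum of these polar parts, namely $\sum\gamma_i\delta_i$, with the $\delta_i$ normalized by the same trivializations.

When (6) holds, we therefore have $\varphi_*M_\gamma\cong E_a$. Varying $\gamma$ shows that $\kappa$ is surjective at this point.

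Smooth the nodes of $C'\to\mathbb P^1$ by replacing the local equations $y^2=x^2$ with $y^2=x^2-\epsilon$. The étale double cover extends, and the relative Prym is smooth over the $\epsilon$-disc. Since $\kappa$ is surjective, the implicit function theorem gives a point of $U^a$ on the nearby smooth towers, again with $\kappa$ surjective. For the same reason, such points exist on an open set of towers, and $U^a$ has codimension $u$ at them. This proves Theorem A. ∎

**Proof of Theorem B.** Let $W=\bigoplus_{a_i>0}\mathcal O(a_i)$, so that $H^0(L)=H^0(W(-1))$. The map $\beta_L$ factors as
$$\wedge^2H^0(W(-1))\to H^0\big((\wedge^2W)(-2)\big)\xrightarrow{\beta}H^0(\omega_{\widetilde C})^-.$$
The first map is surjective, because multiplication of binary forms is surjective. The second is injective by Theorem 2.1. So the rank is
$$\sum_{i<j\le l}(a_i+a_j-1)=(l-1)d-\binom l2.$$

If $d=r+1$, then $T_LV^r$ is the annihilator of the image of $\beta_L$ ([W, 1.9], [DP]). The rank is strictly increasing in $l$ for $l\le d$, and it equals $c$ when $l=\min(k,d)$. The smoothness criterion now follows from Theorem A. ∎

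We record a consequence of (5) and purity. At the general point of any component of $V^r$,
$$d=r+1\quad\text{and}\quad l\ge\min(k-1,r+1).\tag{7}$$

## 6. Components and classes

Until §6.5 we assume $r\ge k-2$, so that $c=m(r+1)-\binom k2$.

### 6.1. The space of Lagrangians

A *Lagrangian* is an isotropic subbundle $W\subset E$ of rank $k$. It is a section of the orthogonal Grassmannian bundle $OG(E)$, with normal bundle $T=\wedge^2W^*$. Let $G$ be the space of pairs $(M,W)$ with $\deg W=r+1$.

On a smooth tower, $\chi(T)=-c$ and $G$ maps to $V^r$. Indeed, $h^0(W(-1))\ge r+1$, and the parity is correct because $E$ degenerates to $W\oplus W^*$.

Over $\mathcal H^\circ$ and over $\Delta$, compactify $G$ by balanced twisted stable maps of genus 0 to $OG(E)$. This gives a proper stack $\overline G$ [AV]. A point of $\overline G$ consists of $M$, a contraction $B'\to B$, and a Lagrangian $W\subset E|_{B'}$ of degree $r+1$.

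Here $B'$ is obtained by inserting chains of copies of $[\mathbb P^1/\mu_{2m}]$ at nodes, and attaching rational trees at non-orbifold points. The trees have no orbifold points, because a tree attached at one point carries no nontrivial $\mu_{2m}$-cover. If $B'\ne B$, stability forces $W$ to be nonconstant on some new component.

The fibres of $OG(E)$ have two components. Choose one point from each $\iota$-orbit in an unramified fibre of $\varphi$. This gives a Lagrangian in that fibre of $E$ for all $M$ at once, and so labels the two components. Thus $\overline G=\overline G^+\sqcup\overline G^-$, locally on the base.

**Lemma 6.1.** *Over $\mathcal H^\circ$, the stack $\overline G$ is smooth, with $G$ dense in every fibre. Over $\Delta$, it is flat with reduced fibres, and $G\to\Delta$ is smooth. All fibres have pure dimension $n-c$, and $\chi(T)=-c$ at every point.*

*Proof.* Fix a deformation of the tower and of $B'\to B$. The bundle $M$ lifts, and the obstruction to lifting $W$ lies in $H^1(B',T)$. Changing the lift of $M$ changes the obstruction by the image of $\kappa$ in $H^1(B',T)$. This map is dual to the restriction of $\beta$ to
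$$H^0(\wedge^2W\otimes\omega_{B'})\subset H^0(B',\wedge^2E\otimes\omega_{B'})=H^0(B,\wedge^2E\otimes\omega_B).$$
This subspace consists of square-zero sections. So the restriction is injective by Theorem 2.1, which we also proved on the central fibre, and the obstruction can always be removed.

Hence $\overline G$ is smooth over the deformation space of the tower together with $B'\to B$. Up to a smooth factor, the coordinates of that space over the base are the smoothing parameters of the nodes of $B'$. The only relations say that the parameters over each node of $B$ have product $\tau$. All the assertions follow from this local description. ∎

### 6.2. Rigid Lagrangians on the central fibre

A *state* at a node is an invariant Lagrangian subspace of the fibre of $E$. It is given by an isotropic line in $E^0$, an isotropic line in $E^m$, and a *set* $S\subset\{1,\dots,m-1\}$. For $1\le x\le m-1$, the state contains $E^x$ if $x\in S$, and $E^{-x}$ otherwise.

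In particular, $T$ has no invariants at a node. Its cohomology on a chain is therefore the direct sum of its cohomology on the components.

For $2\le j\le m-1$, *move $j$* replaces $j-1\in S$ by $j\notin S$. Move 1 adds $1\notin S$, and move $m$ removes $m-1\in S$. We call a Lagrangian on a component *rigid* if $H^0(T)=0$.

**Lemma 6.2.**

1. *On a cap, $h^1(T)=0$, and there is one rigid Lagrangian of each sign. The two have the same line in $E^m$ and different lines in $E^0$. Their degree is $\binom k2/2m$. Their set is $\{1,\dots,m-1\}$ on the left cap and empty on the right cap.*
2. *On an ordinary or inserted component, $h^1(T)=0$. Each state at the left end extends to a unique rigid Lagrangian. It has degree $0$ and the same set at both ends.*
3. *On a component of type $j$, we have $h^1(T)\le1$. If equality holds, the sets at the two ends differ. A state at the left end extends to a rigid Lagrangian with $h^1(T)=1$ if and only if move $j$ applies to its set. This extension is unique, has degree $1/m$, and performs move $j$.*

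*Proof.* By duality and Lemmas 4.1 and 4.3, $h^1(T)$ is 1 if $W$ contains a critical plane, and 0 otherwise.

(1) Write $W=\bigoplus\mathcal O(v_ib)$ with $v_1\ge\dots\ge v_k$. Lemma 4.1 gives $v_i\le k-i$. Rigidity means $v_{k-1}+v_k>0$, which forces $v_{k-1}=1$ and $v_k=0$. So $W$ is the positive part of $E$ plus an isotropic line in $\mathcal O^2$. Both such Lagrangians are rigid. The sets are as stated because $\mathcal O(b)$ has weight $1$ on the left cap and $-1$ on the right cap.

(2) Here $E$ becomes trivial on the cover $\mathbb P^1\to[\mathbb P^1/\mu_{2m}]$. So Lagrangians are equivariant maps from $\mathbb P^1$ to the orthogonal Grassmannian. Constant maps are rigid. For a nonconstant map, the vector field $z\partial_z$ gives a nonzero section of $T$.

(3) Suppose $W$ contains a critical plane $\Pi$. The weights of $\Pi$ show that move $j$ applies to the left set, and that the two sets differ. The bundle $\Pi^\perp/\Pi$ is a sum of bundles $N(x,x)$, and $\wedge^2(W/\Pi)^*\subset T$. As in (2), rigidity forces $W/\Pi$ to be constant.

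Conversely, if $W/\Pi$ is constant, then $T$ is filtered by line bundles of degree at most 0 and nonzero weight, so $W$ is rigid. A left state to which move $j$ applies contains the fibre of exactly one critical plane, and it then determines $W/\Pi$. ∎

A *walk* is a sequence of $c$ moves taking $\{1,\dots,m-1\}$ to $\emptyset$. Equivalently, for each $j<m$, the moves $j+1$ and $j$ alternate, beginning and ending with $j+1$. Since the length is $c$, move $j$ occurs $r-m+j$ times.

Write the times at which move $j$ occurs along the diagonal $y-x=m-j$. This identifies walks with the fillings counted by $e(r,k)$.

### 6.3. The class

A *configuration* $\sigma$ consists of a subset $I\subset\{1,\dots,n\}$ of size $c$, together with special points $(M_i)_{i\in I}$ whose types, read from left to right, form a walk. Let $Z_\sigma\subset P_X^n$ be the subvariety where these coordinates are fixed. Let $Z_\sigma^\circ$ be its open subset where the other coordinates are ordinary.

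**Lemma 6.3.** *The open part of $\overline G_0^\pm$ lying over points with at most $c$ special coordinates is contained in $G$. It maps isomorphically onto $\bigsqcup_\sigma Z_\sigma^\circ$.*

*Proof.* The number $\chi(T)=-c$ is the sum of the Euler characteristics on the components of the chain and the degrees of $T$ on the trees. By Lemma 6.2, a special component contributes at least $-1$, and every other contribution is nonnegative. A new component on which $W$ is nonconstant contributes a positive amount.

If there are at most $c$ special coordinates, it follows that there are exactly $c$, that $B'=B$, and that $W$ is rigid everywhere, with $h^1(T)=1$ on each special component. So the types form a walk.

Conversely, fix a point of $Z_\sigma^\circ$ and a sign. Start with the rigid Lagrangian of that sign on the left cap. By Lemma 6.2 it extends uniquely across $B_1,\dots,B_n$, arriving with the empty set. It then extends rigidly over the right cap, uniquely, exactly when its line in $E^m$ is the one prescribed by that cap.

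By Lemma 3.1, our point has two lifts to $\mathcal P_0$. Their gluings at the last node differ by $-1$ on $F'$. This acts on $E^m$ as a reflection and exchanges its two isotropic lines. So exactly one of the two lifts works.

We obtain a bijective morphism between smooth varieties of pure dimension $n-c$, which is an isomorphism. ∎

Write $G_\sigma^\pm$ for the part lying over $Z_\sigma^\circ$. Every other component of $\overline G_0^\pm$ has image of dimension less than $n-c$. So $[\overline G_0^\pm]$ pushes forward to $\sum_\sigma[Z_\sigma]$.

A walk has $c-r-(r-m+1)=c-2r+k-2$ moves other than $1$ and $m$. Each of these is realized by two special points. So each subset $I$ supports
$$\nu=2^{c-2r+k-2}e(r,k)$$
configurations. On $P_X^n$, the class $\xi^c/c!$ is the sum over all $I$ of the class obtained by fixing the coordinates in $I$.

Let $Y_\pm$ be the pushforward cycle of $[\overline G^\pm]$ in $P$. By Lemmas 3.1 and 6.1, for every tower in $\mathcal H^\circ$,
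$$[Y_\pm]=\nu\,\xi^c/c!.\tag{8}$$

### 6.4. Irreducibility

**Lemma 6.4.** *If $n>c$, then all the $G_\sigma^+$ lie in one connected component of $\overline G_0$. The same holds for the $G_\sigma^-$.*

*Proof.* Write a configuration as a word, with $j$ for a component performing move $j$ and $*$ for an ordinary component. We introduce a further letter $\bar j$, which stands for an inserted component that undoes move $j$.

To construct it, take a state whose set results from move $j$. The state contains lines of weights $j$ and $1-j$. Keep its other $k-2$ weight lines fixed. The Lagrangians of the given sign containing these form a line, on which $\mu_{2m}$ acts with tangent weight $-1$ at our state. This line defines a Lagrangian of degree $-1/m$ on $[\mathbb P^1/\mu_{2m}]$, and it undoes move $j$.

A word with one letter $\bar j$ and $c+1$ moves, taking the full set to the empty set, defines a point of $\overline G_0$ once the $M_i$ and the sign are chosen. This follows by the gluing argument of Lemma 6.3. The following two replacements preserve the connected component.

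*(a) Replace $j\bar j$ or $\bar jj$ by $*$.* Let $\sigma$ be the resulting configuration, and let $B_i$ be the component labelled $j$. By Lemma 6.1, we can smooth the node between $B_i$ and the inserted component while keeping $\tau=0$.

On the other components, $W$ stays rigid with the same Euler characteristic, so the nearby points lie over $Z_\sigma$. On $B_i$ we now have $\chi(T)=0$, and the sets at the two ends agree. Lemma 6.2 gives $h^1(T)=0$ there, so $W$ is rigid on $B_i$ too. Hence $G_0\to Z_\sigma$ is unramified at these points, and therefore locally dominant. The original point thus lies in the closure of $G_\sigma^\pm$.

*(b) Replace $\bar jj'$ by $j'\bar j$, when $|j-j'|\ge2$.* On the component of type $j'$, take $W\supset\Pi$ such that $W/\Pi$ is the line undoing move $j$ inside $\Pi^\perp/\Pi$. This is possible because the two moves involve disjoint weights. Reparametrize that line by $z\mapsto\lambda z$. The end states do not change, and the limits as $\lambda\to0$ and $\lambda\to\infty$ are the two words.

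Combining (a) and (b) gives
$$*\,j\ \sim\ j\,\bar j\,j\ \sim\ j\,*,\qquad\quad *\,j'j\ \sim\ j\,\bar j\,j'j\ \sim\ j\,j'\,\bar j\,j\ \sim\ j\,j'\,*.$$
In the first chain, the two special points of type $j$ can be chosen independently.

Since $n>c$, every configuration contains a $*$. So we can move the $*$'s freely, change any special point within its type, and exchange adjacent moves whose types differ by at least 2. Walks are the linear extensions of a poset in which boxes on equal or adjacent diagonals are comparable. Any two walks are therefore related by such exchanges. ∎

In a proper flat family with reduced fibres, the connected components of the fibres are locally constant. By Lemmas 6.3 and 6.4, exactly one connected component of a nearby fibre $\overline G_\tau^\pm$ has nonzero pushforward. This component is smooth, hence irreducible. By Lemma 6.1 the same holds throughout $\mathcal H^\circ$. So each of $Y_+$ and $Y_-$ has irreducible support.

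### 6.5. Proof of Theorem C

Suppose first that $r\ge k-2$. Let $L$ be a general point of a component of $V^r$. By (7), $h^0(L)=r+1$ and $l\in\{k-1,k\}$.

A Lagrangian of degree $r+1$ satisfies $h^0(W(-1))\ge r+1$, so it contains the positive part of $E$. If $l=k$, there is exactly one such Lagrangian. If $l=k-1$, there is exactly one of each sign. Hence the cycles $Y_\pm$ are reduced and irreducible, and $V^r=Y_+\cup Y_-$. They coincide exactly when some component has $l=k-1$ at its general point.

If $r=k-2$, then $l=k-1$, so $V^r$ is irreducible.

If $r\ge k-1$, the balanced locus is nonempty of dimension $g-1-c$ by Theorem A, and it has $l=k$. So $Y_+\ne Y_-$, and both have $l=k$ at their general points. Their classes are given by (8), and Theorem B shows that $V^r$ is generically smooth along both.

For every $r\le k-2$, generic smoothness follows from (7) and Theorem B.

It remains to prove irreducibility for $r<k-2$. A general $(r+2)$-gonal double cover is a limit of general $k$-gonal ones. We have just shown that its $V^r$ is irreducible and generically reduced, of the same dimension $g-1-\binom{r+1}2$. The limits of the components of the general $V^r$ are nonzero effective cycles, and their sum is a subcycle of this irreducible reduced cycle. So there is only one component. ∎
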